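\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dv}{div}
\newcommand{\E}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title{Signal Detection in High Dimension:\\ A Short Proof for the Multispiked Case}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Onatski, Moreira and Hallin on
the likelihood ratios for testing sphericity against $r$ subcritical spikes. We
obtain the whole statement: the almost sure uniform expansions, with specified
or unspecified noise variance, and the weak convergence of the log-likelihood
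ratio processes. Up to an explicit determinant, the likelihood ratio is exactly
a quotient of two densities of an $r\times r$ Gram matrix. Both expansions then
follow from one local limit theorem, which is proved by dominated convergence.
From random matrix theory we assume only the Marchenko--Pastur law and the
Gaussian tail bound for the largest eigenvalue.
\end{abstract}

\section{Introduction}

Onatski, Moreira and Hallin (2014) (hereafter OMH) determined how well a few
weak signals can be detected in high-dimensional Gaussian noise. Their analysis
rests on one theorem, Theorem~3 of the 2012 arXiv version, which describes the
likelihood ratios based on the sample covariance eigenvalues. The purpose of
this paper is to prove that theorem in a simpler way.

The data are $n$ independent $N(0,\sigma^2(I_p+VHV'))$ vectors. Here
$H=\mathrm{diag}(h_1,\dots,h_r)$ with $r$ fixed, $V$ is an unknown $p\times r$
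matrix with orthonormal columns, and $p/n\to c\in(0,\infty)$. The null
hypothesis is $h=0$. For $0\le h_j<\sqrt c$, the theorem approximates the
log-likelihood ratio by a linear spectral statistic, almost surely and locally
uniformly in $h$, and identifies its Gaussian limit.

The obstacle is an integral over orthonormal $r$-frames, which has to be
evaluated with relative error $o(1)$. Contour integrals do this for $r=1$
(Onatski, Moreira and Hallin, 2013) and for complex data (Onatski, 2012). For
real data and general $r$, OMH extend the method of Guionnet and Ma\"{\i}da
(2005). They orthogonalize $r$ Gaussian vectors, change the measure, and
integrate an unbounded function of $r^2+r$ quadratic forms. This takes two
levels of truncation, a quantitative normal approximation, and a sharp rate in
the Marchenko--Pastur law. Unspecified $\sigma^2$ requires a second series of
tail estimates, and the weak convergence is derived from the central limit
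theorem of Bai and Silverstein (2004).

We condition the Gaussian vectors to be orthogonal instead of orthogonalizing
them. The integral then becomes the value at one point of the density of their
Gram matrix. This matrix is a sum of $p$ independent terms in a space of fixed
dimension. Its characteristic function has an explicit integrable bound, so its
density converges uniformly. No truncation of the integral is needed, and the
interaction between the spikes appears as the normalizing constant of a Gaussian
density. Rescaling the data only moves the point at which the density is
evaluated, so the same limit covers unspecified $\sigma^2$. The facts we need
about linear spectral statistics come from one integration by parts, which we
include.

Several ingredients are borrowed. The Gaussian vectors are those of Guionnet and
Ma\"{\i}da (2005) and OMH. Kume and Wood (2005) and Kume, Preston and Wood
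(2013) express integrals over spheres and Stiefel manifolds through densities of
Gaussian quadratic forms, in order to approximate Fisher--Bingham normalizing
constants. Our Proposition~\ref{P2} is an instance of their device. Local limit
theorems by Fourier inversion are classical (Feller, 1971, Section~XV.5).
Lemma~\ref{L2} is of a known type, and its proof follows the methods of
Johansson (1998), Guionnet and Zeitouni (2000), and Lytova and Pastur (2009).
Our contribution is to show that these tools suffice for the full theorem, and
to treat the unknown scale with the same density.

We know of no proof of the full statement other than that of OMH. Banerjee and
Ma (2018) use cycle counts and a second moment argument to obtain the limit in
distribution at a fixed multispiked alternative, for a class of priors on $V$.
El Alaoui and Jordan (2018) and Choo and Lee (2026) obtain such limits in
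rank-one models. Guionnet and Husson (2022) find the exponential order of
finite-rank integrals, and Huang (2013) expands rank-one integrals to higher
order. These results do not give the almost sure uniform expansions below.

Section~2 states the identity, the local limit theorem and the main theorem.
Section~3 recalls the consequence for power, and Section~4 sums up. The proofs
are collected in the Appendix.

\section{Asymptotics of likelihood ratio processes}

Let $X$ be the $p\times n$ data matrix, where $n=n_p$ and $c_p=p/n\to c$. Let
$\lambda=(\lambda_1\ge\dots\ge\lambda_p)$ be the eigenvalues of $W=XX'/n$. Put
$S_p=\tr W$ and $\mu=\lambda/S_p$. Tests are based on $\lambda$ when $\sigma^2$
is specified and on $\mu$ when it is not, and in both cases we may take
$\sigma^2=1$. Write $L_p(h;\lambda)$ and $L_p(h;\mu)$ for the likelihood ratios
of these two statistics, of $h$ against $0$. We first record their well-known
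integral forms.

\begin{proposition}\label{P1}
Let $U=[U_1,\dots,U_r]$ be a uniformly distributed orthonormal $r$-frame in
$\mathbb R^p$. Let $\gamma$ be the Gamma density with shape $np/2$ and rate
$nS_p/2$. Then
\begin{align}
L_p(h;\lambda)&=\prod_{j=1}^r(1+h_j)^{-n/2}\;
\E_U\exp\Big\{\frac n2\sum_{j=1}^r\frac{h_j}{1+h_j}\,U_j'WU_j\Big\},\label{LR1}\\
L_p(h;\mu)&=\int_0^\infty L_p(h;s\lambda)\,\gamma(s)\,\dd s.\label{LR2}
\end{align}
\end{proposition}

Fix $\delta\in(0,\sqrt c)$, and put $\bar h=\sqrt c-\delta$ and $J=[0,\bar h]$.
Let $F_{c_p}$ be the Marchenko--Pastur law with ratio $c_p$, including its atom
at zero when $c_p>1$. Define
\[
z_u=\frac{(1+u)(c_p+u)}{u},\qquad
\Delta_p(z)=\sum_{i=1}^p\ln(z-\lambda_i)-p\int\ln(z-x)\,\dd F_{c_p}(x).
\]
For $u=0$, we give $\Delta_p(z_u)$ its limiting value $0$. It is convenient to
replace $z_u-x$ by a multiple that is regular at $u=0$:
\[
a_u(x)=\tau_u(z_u-x)=1+\frac u{c_p}-\tau_ux,\qquad
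\tau_u=\frac{u}{c_p(1+u)}.
\]
Choose $b_0$ and $b$ with $(1+\sqrt c)^2<b_0<b<1+c+\bar h+c/\bar h$. The
function $z_u=1+c_p+u+c_p/u$ decreases on $(0,\sqrt{c_p})$, and $a_0=1$. By
compactness, there is therefore a $\kappa>0$ such that, for large $p$,
\begin{equation}\label{kappa}
\kappa\le a_u(x)\le1/\kappa\qquad(u\in J,\ 0\le x\le b).
\end{equation}
Throughout, $p$ is taken sufficiently large. Let $\bar W$ be $W$ with its
eigenvalues replaced by $\bar\lambda_i=\min(\lambda_i,b)$, and put
\[
A_u=a_u(\bar W),\qquad D_p(u)=\ln\det A_u-p\int\ln a_u\,\dd F_{c_p}.
\]
If $\lambda_1\le b$, then $\bar W=W$ and $D_p(u)=\Delta_p(z_u)$.

Given $W$ and $h\in J^r$, let $G$ be a $p\times r$ matrix with independent
columns $G_j\sim N(0,A_{h_j}^{-1})$. Denote by $q_h$ the continuous density of
the symmetric matrix
\[
Z=\sqrt p\,(G'G/p-I_r),
\]
with respect to Lebesgue measure on the entries $Z_{jk}$, $k\le j$. The
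following identity is exact.

\begin{proposition}\label{P2}
Suppose that $\lambda_1\le b$. Put $\eta=h_1+\dots+h_r$ and
$Z_s=\sqrt p\,(s-1)I_r$. For all $h\in J^r$ and $s>0$,
\begin{equation}\label{key}
L_p(h;s\lambda)=\exp\Big\{-\frac12\sum_{j=1}^rD_p(h_j)+\frac{(s-1)n\eta}{2}\Big\}\,
\frac{q_h(Z_s)}{q_0(Z_s)}.
\end{equation}
\end{proposition}

Let $\psi_h$ be the density of a symmetric $r\times r$ matrix whose entries with
$k\le j$ are independent centered Gaussian variables with variances
$(1+\delta_{jk})/(1-h_jh_k/c)$, where $\delta_{jk}$ is the Kronecker symbol.

\begin{proposition}\label{P3}
Under the null, the following holds with probability one. For every sequence
$h^{(p)}\to h$ in $J^r$, the densities $q_{h^{(p)}}$ converge to $\psi_h$
uniformly on the space of symmetric matrices.
\end{proposition}

Taking $s=1$ in (\ref{key}) gives the first expansion in the theorem of OMH.
Averaging over $s$ gives the second.

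\begin{theorem}[Onatski, Moreira and Hallin]\label{T}
Under the null, almost surely and uniformly in $h\in J^r$,
\begin{align}
L_p(h;\lambda)&=\prod_{j=1}^r\exp\Big\{-\frac12\Delta_p(z_{h_j})
+\frac12\sum_{k=1}^j\ln\Big(1-\frac{h_jh_k}{c_p}\Big)\Big\}\,(1+o(1)),\label{E1}\\
L_p(h;\mu)&=L_p(h;\lambda)\exp\Big\{\frac1{4c_p}\Big(\sum_{j=1}^rh_j\Big)^2
-\frac{S_p-p}{2c_p}\sum_{j=1}^rh_j\Big\}\,(1+o(1)).\label{E2}
\end{align}
In the space $C(J^r)$ with the supremum norm, $\ln L_p(\cdot\,;\lambda)$ and
$\ln L_p(\cdot\,;\mu)$ converge weakly to Gaussian processes $\mathcal L_\lambda$
and $\mathcal L_\mu$. The mean of each process is $-\frac12$ times its variance,
and
\begin{align}
\Cov(\mathcal L_\lambda(h),\mathcal L_\lambda(\tilde h))
&=-\frac12\sum_{j,k=1}^r\ln\Big(1-\frac{h_j\tilde h_k}{c}\Big),\label{C1}\\
\Cov(\mathcal L_\mu(h),\mathcal L_\mu(\tilde h))
&=-\frac12\sum_{j,k=1}^r\Big[\ln\Big(1-\frac{h_j\tilde h_k}{c}\Big)
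+\frac{h_j\tilde h_k}{c}\Big].\label{C2}
\end{align}
\end{theorem}

\section{Asymptotic power analysis}

The power envelopes of OMH follow from Theorem~\ref{T} as in their paper. Fix a
nonzero $h\in[0,\sqrt c)^r$, and let $\omega^2$ be the variance of
$\mathcal L_\lambda(h)$ or $\mathcal L_\mu(h)$, according to the statistic used.
The log-likelihood ratio tends to $N(-\omega^2/2,\omega^2)$ under the null. By
Le Cam's lemmas (van der Vaart, 1998, Chapter~6), the two hypotheses are
mutually contiguous, and the limit under $h$ is $N(\omega^2/2,\omega^2)$. The
Neyman--Pearson test of size $\alpha$ therefore has limiting power
$1-\Phi(\Phi^{-1}(1-\alpha)-\omega)$, where $\Phi$ is the $N(0,1)$ distribution
function.

\section{Conclusion}

The multispiked likelihood ratio is a determinant times a quotient of densities
in dimension $r(r+1)/2$. The determinant carries the random fluctuation. The
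quotient tends to $\prod_{k\le j}(1-h_jh_k/c)^{1/2}$, a ratio of Gaussian
normalizing constants. In this form, several spikes require no more work than
one, and an unknown variance adds only a Gamma integral.

\section{Appendix}

We write $C$ for constants that do not depend on $p$, $u$ or $v$. We use four
standard facts, of which the first two refer to the null hypothesis.

\begin{itemize}
\item[(F1)] The empirical distribution of the $\lambda_i$ converges weakly to
$F_c$ almost surely. For every ratio $c>0$ and every $z>(1+\sqrt c)^2$,
\[
\int\frac{\dd F_c(x)}{z-x}=\frac{z+c-1-\sqrt{(z-c-1)^2-4c}}{2cz}
\]
(Bai and Silverstein, 2010, Chapter~3).

\item[(F2)] $\Pr(\sqrt{\lambda_1}>1+\sqrt{c_p}+t)\le e^{-nt^2/2}$ for $t>0$
(Davidson and Szarek, 2001, Theorem~II.13). Thus $\Pr(\lambda_1>b_0)$ is
exponentially small, and almost surely $\lambda_1\le b$ for large $p$.

\item[(F3)] An $\ell$-Lipschitz function $f$ of a standard Gaussian vector
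satisfies $\Pr(|f-\E f|>t)\le2e^{-t^2/(2\ell^2)}$ (Boucheron, Lugosi and
Massart, 2013, Theorem~5.6).

\item[(F4)] A $p\times r$ standard Gaussian matrix $G$ can be written as
$UM^{1/2}$, where $U$ is a uniform frame independent of $M=G'G$. The density of
$M$ on the positive definite cone is proportional to
$(\det M)^{(p-r-1)/2}e^{-\tr M/2}$ (Muirhead, 1982, Chapters~2 and~3).
\end{itemize}

Two lemmas prepare the proofs. Put
\[
Y_p(u)=\frac{\dd}{\dd u}D_p(u),\qquad T_p(u)=\tr A_u^{-1}-p.
\]

\begin{lemma}\label{L1}
For $u,v\in J$,
\begin{equation}\label{MP}
\int\frac{\dd F_{c_p}}{a_ua_v}=\frac1{1-uv/c_p},\qquad
\int\ln a_u\,\dd F_{c_p}=\frac{u-\ln(1+u)}{c_p},
\end{equation}
and
\begin{equation}\label{TY}
T_p(u)=-\frac{u(1+u)}{1-u^2/c_p}\,Y_p(u),\qquad
Y_p(0)=\frac{p-\tr\bar W}{c_p}.
\end{equation}
\end{lemma}

\noindent\textbf{Proof:} For $u>0$, take $z=z_u$ and ratio $c_p$ in (F1). The
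square root equals $c_p/u-u$, so the integral equals $\tau_u$. That is,
$\int a_u^{-1}\dd F_{c_p}=1$. The definition of $a_u$ gives
\[
\frac{\tau_v}{a_v}-\frac{\tau_u}{a_u}=\frac{(\tau_v-\tau_u)(1-uv/c_p)}{a_ua_v},
\qquad
u(1+u)\,\partial_u\ln a_u=1-\frac{1-u^2/c_p}{a_u}.
\]
Integrating the first identity gives the first formula in (\ref{MP}) for
$u\ne v$, and hence for $u=v$ by continuity. Integrating the second gives
$\partial_u\int\ln a_u\,\dd F_{c_p}=\tau_u$, and so the second formula. Summing
the second identity over the $\bar\lambda_i$ and subtracting $p$ times its
integral gives the first formula in (\ref{TY}). The last formula holds because
$\partial_u\ln a_u(x)=(1-x)/c_p$ at $u=0$, and $\tau_0=0$. $\square$

\begin{lemma}\label{L2}
Under the null:
\begin{itemize}
\item[(i)] $\E\sup_{u\in J}|Y_p(u)|^4\le C$.
\item[(ii)] For every finite signed measure $\nu$ on $J$, the variable
$\int Y_p\,\dd\nu$ converges in distribution to a Gaussian variable with mean
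$\int m\,\dd\nu$ and variance $\iint K\,\dd\nu\,\dd\nu$, where
\[
m(u)=-\frac{u}{c-u^2},\qquad K(u,v)=\frac{2c}{(c-uv)^2}.
\]
\end{itemize}
\end{lemma}

The proof, in Section~\ref{SL}, uses none of the propositions. By (i),
$\Pr(\sup_J|Y_p|>\varepsilon\sqrt p)\le C\varepsilon^{-4}p^{-2}$. The
Borel--Cantelli lemma, (\ref{TY}) and (F2) then give
\begin{equation}\label{rate}
\sup_{u\in J}|T_p(u)|=o(\sqrt p)\quad\text{and}\quad S_p-p=o(\sqrt p)
\qquad\text{almost surely.}
\end{equation}

\subsection{Proofs of Propositions \ref{P1} and \ref{P2}}

The law of $\lambda$ does not depend on $V$, so we may replace $V$ by a uniform
frame $U$. Given $U$, the covariance matrix has determinant $\prod_j(1+h_j)$ and
inverse $I_p-\sum_j\frac{h_j}{1+h_j}U_jU_j'$. The density of $X$ relative to the
null is thus the right side of (\ref{LR1}). It depends on $X$ only through
$\lambda$, which proves (\ref{LR1}). Next, $L_p(h;\mu)$ is the null conditional
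expectation of $L_p(h;\lambda)$ given $\mu$. Under the null,
$nS_p=\|X\|_F^2$ is a $\chi^2_{np}$ variable independent of $\mu$. Replacing
$S_p$ by an independent copy multiplies $\lambda$ by a factor with density
$\gamma$, which proves (\ref{LR2}). $\square$

\medskip
Now fix $W$ with $\lambda_1\le b$. For $h=0$, the matrix $G$ is standard
Gaussian. For general $h$, its density relative to that case is
\[
\ell_h(G)=\prod_{j=1}^r(\det A_{h_j})^{1/2}
\exp\Big\{-\frac12G_j'(A_{h_j}-I_p)G_j\Big\}.
\]
Conditioning on $M=pI_r+\sqrt p\,Z$ and using (F4), we get
$q_h(Z)=q_0(Z)\,\E_U\ell_h(UM^{1/2})$ on the positive definite cone, and
$q_h=q_0=0$ elsewhere. This version of $q_h$ is continuous for $p>r+1$. At
$Z=Z_s$ we have $UM^{1/2}=\sqrt{sp}\,U$. Since
$p(A_u-I_p)=nuI_p-\frac{nu}{1+u}W$, formula (\ref{LR1}) yields
\[
\frac{q_h(Z_s)}{q_0(Z_s)}
=e^{-sn\eta/2}\,L_p(h;s\lambda)\prod_{j=1}^r(\det A_{h_j})^{1/2}(1+h_j)^{n/2}.
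\]
By (\ref{MP}), the product equals $\exp\{\frac12\sum_jD_p(h_j)+n\eta/2\}$. This
proves (\ref{key}). $\square$

\subsection{Proof of Proposition \ref{P3}}

Fix an outcome for which (F1) and (\ref{rate}) hold. In an eigenbasis of $W$,
the rows $g_1',\dots,g_p'$ of $G$ are independent, and
\[
Z=\frac1{\sqrt p}\sum_{i=1}^p(g_ig_i'-I_r),\qquad g_i\sim N(0,B_i),
\]
where $B_i$ is diagonal with entries $1/a_u(\bar\lambda_i)\in[\kappa,1/\kappa]$,
$u=h_1^{(p)},\dots,h_r^{(p)}$. The mean of $Z$ is diagonal with entries
$T_p(h_j^{(p)})/\sqrt p$, and these tend to zero by (\ref{rate}). The entries
$Z_{jk}$, $k\le j$, are uncorrelated. By (F1) and (\ref{MP}),
\[
\Var Z_{jk}=\frac{1+\delta_{jk}}{p}\sum_{i=1}^p(B_i)_{jj}(B_i)_{kk}
\longrightarrow\frac{1+\delta_{jk}}{1-h_jh_k/c}.
\]
The matrices $g_ig_i'$ have bounded fourth moments. By Lyapunov's theorem, the
characteristic function $\phi_p(\Theta)=\E e^{\ii\tr\Theta Z}$, for symmetric
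$\Theta$, therefore converges pointwise to that of $\psi_h$.

Let $\beta_1,\dots,\beta_r$ be the eigenvalues of $B_i^{1/2}\Theta B_i^{1/2}$.
Then $\sum_k\beta_k^2\ge\kappa^2\|\Theta\|_F^2$, so
\[
\big|\E e^{\ii g_i'\Theta g_i/\sqrt p}\big|
=\prod_{k=1}^r\Big(1+\frac{4\beta_k^2}p\Big)^{-1/4}
\le\Big(1+\frac{4\kappa^2\|\Theta\|_F^2}p\Big)^{-1/4}.
\]
Hence $|\phi_p(\Theta)|\le(1+4\kappa^2\|\Theta\|_F^2/p)^{-p/4}$. This bound
decreases with $p$, and it is integrable in $\Theta$ once $p>r(r+1)$. By
dominated convergence, $\phi_p$ converges in $L^1$. By Fourier inversion, the
densities converge uniformly. $\square$

\subsection{Proof of Theorem \ref{T}}

Fix an outcome for which (\ref{rate}) and Proposition~\ref{P3} hold and
$\lambda_1\le b$ for large $p$. Since $J^r$ is compact, it is enough to prove
(\ref{E1}) and (\ref{E2}) along each convergent sequence $h=h^{(p)}$. The
limiting densities are bounded, continuous and positive. Proposition~\ref{P3}
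therefore shows that, for any random matrices $\zeta_p$ tending to zero in
probability,
\begin{equation}\label{ratio}
\frac{\E\,q_h(\zeta_p)}{\E\,q_0(\zeta_p)}
\sim\frac{\psi_h(0)}{\psi_0(0)}
\sim\prod_{k\le j}\Big(1-\frac{h_jh_k}{c_p}\Big)^{1/2}.
\end{equation}
Here the expectations are over $\zeta_p$ only, and $\sim$ means that the
quotient tends to one. Taking $\zeta_p=0$ in (\ref{ratio}) and $s=1$ in
(\ref{key}) proves (\ref{E1}).

For (\ref{E2}), put $w(s)=e^{(s-1)n\eta/2}\gamma(s)$. By (F4), $q_0(Z_s)$ is
proportional to $s^{r(p-r-1)/2}e^{-rps/2}$. So $w(s)/q_0(Z_s)$ is proportional
to the density of a Gamma variable $s^*$ with
\[
\text{shape }\ \frac{np-r(p-r-1)}2\qquad\text{and rate }\ \frac{nS_p-n\eta-rp}2.
\]
Substituting (\ref{key}) in (\ref{LR2}) thus gives the exact formula
\begin{equation}\label{mu}
L_p(h;\mu)=\exp\Big\{-\frac12\sum_{j=1}^rD_p(h_j)\Big\}\;
\frac{\E\,q_h(Z_{s^*})}{\E\,q_0(Z_{s^*})}\int_0^\infty w(s)\,\dd s.
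\end{equation}
By (\ref{rate}), the shape and the rate both equal
$\frac{np}2(1+o(p^{-1/2}))$. Hence $\E s^*=1+o(p^{-1/2})$ and
$\Var s^*=O(p^{-2})$, so that $Z_{s^*}\to0$ in probability. By (\ref{ratio})
and (\ref{E1}), the product of the first two factors in (\ref{mu}) is
$L_p(h;\lambda)(1+o(1))$. The last factor is a Gamma moment generating function:
\begin{align*}
\ln\int_0^\infty w(s)\,\dd s
&=-\frac{n\eta}2-\frac{np}2\ln\Big(1-\frac\eta{S_p}\Big)
=-\frac{n\eta(S_p-p)}{2S_p}+\frac{np\,\eta^2}{4S_p^2}+O(p^{-1})\\
&=-\frac{\eta(S_p-p)}{2c_p}+\frac{\eta^2}{4c_p}+o(1),
\end{align*}
where the last step uses $(S_p-p)^2/p\to0$. This proves (\ref{E2}).

We turn to weak convergence. Let $\nu_h$ be the measure
$\sum_j\mathbf 1_{[0,h_j]}(u)\,\dd u$, and let $\nu_h^*$ be $\nu_h$ minus a point
mass $\eta$ at zero. Put $d(h)=\frac12\sum_{k\le j}\ln(1-h_jh_k/c)$. By
(\ref{TY}), the two expansions say that, almost surely and uniformly in $h$,
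\begin{align*}
\ln L_p(h;\lambda)&=-\frac12\int Y_p\,\dd\nu_h+d(h)+o(1),\\
\ln L_p(h;\mu)&=-\frac12\int Y_p\,\dd\nu_h^*+d(h)+\frac{\eta^2}{4c}+o(1).
\end{align*}
The integrals vanish at $h=0$ and are Lipschitz in $h$ with constant
$C\sup_J|Y_p|$. They are therefore tight in $C(J^r)$, by Lemma~\ref{L2}(i) and
the Arzel\`a--Ascoli theorem. Their finite-dimensional distributions have
Gaussian limits, by Lemma~\ref{L2}(ii) applied to linear combinations of the
measures. To compute the covariances, note that
\[
K(u,v)=\sum_{l\ge1}\frac{2l\,(uv)^{l-1}}{c^l},\qquad
\int u^{l-1}\dd\nu_h(u)=\frac1l\sum_jh_j^l.
\]
Thus $\frac14\iint K\,\dd\nu_h\,\dd\nu_{\tilde h}
=\sum_{j,k}\sum_{l\ge1}(h_j\tilde h_k/c)^l/(2l)$, which is (\ref{C1}). Passing
to $\nu_h^*$ deletes the term $l=1$, which gives (\ref{C2}). Finally,
\[
\E\mathcal L_\lambda(h)=-\frac14\sum_j\ln\Big(1-\frac{h_j^2}c\Big)+d(h)
=\frac14\sum_{j,k}\ln\Big(1-\frac{h_jh_k}c\Big),
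\]
and $\E\mathcal L_\mu(h)=\E\mathcal L_\lambda(h)+\eta^2/(4c)$ because $m(0)=0$.
Each mean is $-\frac12$ times the corresponding variance. $\square$

\subsection{Proof of Lemma \ref{L2}}\label{SL}

We drop the index $p$ from $D_p$, $Y_p$ and $T_p$. All estimates are uniform in
$u,v\in J$ and in $t$ from a bounded interval.

\medskip\noindent\emph{Concentration.} Up to nonrandom terms, $Y(u)$ and
$\partial_uY(u)$ have the form $\sum_if(\bar\lambda_i)$, with
$|\partial_xf|\le C$ on $[0,b]$. Each summand is a $Cn^{-1/2}$-Lipschitz
function of a singular value of $X$. The vector of singular values is
$1$-Lipschitz in the Frobenius norm (Mirsky, 1960), so the sum is a
$C$-Lipschitz function of $X$. By (F3), the centered fourth moments of $Y(u)$
and $\partial_uY(u)$ are bounded. Since
\[
\sup_J|Y|\le\sup_J|\E Y|+|Y(0)-\E Y(0)|
+\int_J|\partial_uY-\E\,\partial_uY|\,\dd u,
\]
part (i) will follow once we show that $\E Y(u)$ is bounded.

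\medskip\noindent\emph{Integration by parts.} Put
$e_t=\exp(\ii t\int Y\dd\nu)$ and
$R(u,v)=\frac{\tau_v}n\tr(\bar WA_u^{-1}A_v^{-1})$. We claim that
\begin{equation}\label{stein}
\E\Big[e_t\Big\{c_p(1+u)Y(u)+\Big(1+\frac u{c_p}\Big)\frac{T(u)^2}n+R(u,u)
-2\ii t\int\partial_vR(u,v)\,\dd\nu(v)\Big\}\Big]=o(1).
\end{equation}
By continuity we may assume $u>0$. On the set $\lambda_1<b$, consider the vector
field $\Xi(X)=A_u^{-1}X$, with the Frobenius inner product. Its differential is
\[
A_u^{-1}\dd X+\frac{\tau_u}nA_u^{-1}(\dd X\,X'+X\,\dd X')A_u^{-1}X.
\]
Taking the trace of this linear map gives
\[
\frac1n\big(\dv\Xi-\langle X,\Xi\rangle\big)
=\tr A_u^{-1}\Big(1+\frac{\tau_u}n\tr WA_u^{-1}\Big)-\tr WA_u^{-1}+R(u,u).
\]
Substitute $\tr A_u^{-1}=p+T(u)$ and $\tr WA_u^{-1}=p(1+u)+z_uT(u)$; the latter
holds because $W=z_uI_p-A_u/\tau_u$. The right side becomes
\[
\Big(u-\frac{c_p}u\Big)T(u)+\Big(1+\frac u{c_p}\Big)\frac{T(u)^2}n+R(u,u),
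\]
whose first term is $c_p(1+u)Y(u)$ by (\ref{TY}). Also,
$\nabla D(v)=-\frac{2\tau_v}nA_v^{-1}X$, so
$\frac1n\langle\nabla D(v),\Xi\rangle=-2R(u,v)$. Differentiating in $v$ and
integrating against $\nu$ gives the last term in the braces. The expression in
square brackets in (\ref{stein}) is therefore
$\frac1n(\dv(e_t\Xi)-\langle X,e_t\Xi\rangle)$.

Let $\chi$ be the continuous function of $\lambda_1$ that is $1$ on $[0,b_0]$,
is $0$ on $[b,\infty)$, and is linear in between. The field $\chi e_t\Xi$ is
Lipschitz with compact support, so Gaussian integration by parts gives
$\E[\dv(\chi e_t\Xi)-\langle X,\chi e_t\Xi\rangle]=0$. After division by $n$,
this integrand differs from that of (\ref{stein}) only when $\lambda_1\ge b_0$.
Both integrands are bounded by a power of $p$, so (F2) proves (\ref{stein}).

\medskip\noindent\emph{The mean.} By (F1), uniform continuity and bounded
convergence, the averages over the $\bar\lambda_i$ that define $T/p$, $R$ and
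$\partial_vR$ converge in $L^1$ to the corresponding integrals against $F_c$.
Using (\ref{MP}) and $\tau_vx=1+v/c_p-a_v(x)$, we find
\begin{equation}\label{Rlim}
\frac{T(u)}p\to0,\qquad R(u,v)\to\frac{c(1+u)v}{c-uv},\qquad
\partial_vR(u,v)\to\frac{c^2(1+u)}{(c-uv)^2}.
\end{equation}
By (\ref{TY}), $\Var T(u)\le C$ and $|\E T(u)|\le C|\E Y(u)|$. Taking $t=0$ in
(\ref{stein}), we obtain
\[
|\E Y(u)|\le C+C\,\frac{(\E T(u))^2}n\le C+o(1)\,|\E Y(u)|.
\]
Hence $\E Y(u)$ is bounded, and (i) is proved.

\medskip\noindent\emph{The limit law.} By (i) and (\ref{TY}),
$\E T(u)^2/n\to0$. Now (\ref{stein}) and (\ref{Rlim}) give
\[
\E[e_tY(u)]=\Big\{m(u)+\ii t\int K(u,v)\,\dd\nu(v)\Big\}\E e_t+o(1).
\]
Integrating against $\nu$, we see that $\varphi_p(t)=\E e_t$ satisfies
\[
\frac{\dd\varphi_p}{\dd t}
=\Big\{\ii\int m\,\dd\nu-t\iint K\,\dd\nu\,\dd\nu\Big\}\varphi_p+o(1),
\qquad\varphi_p(0)=1.
\]
Solving this linear equation shows that
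$\varphi_p(t)\to\exp\{\ii t\int m\,\dd\nu-\frac{t^2}2\iint K\,\dd\nu\,\dd\nu\}$,
which proves (ii). $\square$

\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Bai, Z.D. and Silverstein, J.W. (2004). CLT for linear spectral statistics of
large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32, 553--605.

Bai, Z.D. and Silverstein, J.W. (2010). \emph{Spectral Analysis of Large
Dimensional Random Matrices}, 2nd ed. Springer.

Banerjee, D. and Ma, Z. (2018). Asymptotic normality and analysis of variance of
log-likelihood ratios in spiked random matrix models. arXiv:1804.00567.

Boucheron, S., Lugosi, G. and Massart, P. (2013). \emph{Concentration
Inequalities}. Oxford University Press.

Choo, H. and Lee, J.O. (2026). Free energy and fluctuations of generalized
bipartite Sherrington--Kirkpatrick models and generalized Hopfield models.
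arXiv:2610.29055.

Davidson, K.R. and Szarek, S.J. (2001). Local operator theory, random matrices
and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, Vol.~I,
317--366. North-Holland.

El Alaoui, A. and Jordan, M.I. (2018). Detection limits in the high-dimensional
spiked rectangular model. \emph{Proc. 31st Conference on Learning Theory}.

Feller, W. (1971). \emph{An Introduction to Probability Theory and Its
Applications}, Vol.~II, 2nd ed. Wiley.

Guionnet, A. and Husson, J. (2022). Asymptotics of $k$ dimensional spherical
integrals and applications. \emph{ALEA} 19. arXiv:2101.01983.

Guionnet, A. and Ma\"{\i}da, M. (2005). A Fourier view on the $R$-transform and
related asymptotics of spherical integrals. \emph{J. Funct. Anal.} 222,
435--490.

Guionnet, A. and Zeitouni, O. (2000). Concentration of the spectral measure for
large matrices. \emph{Electron. Commun. Probab.} 5, 119--136.

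Huang, J. (2013). Asymptotic expansion of spherical integral. arXiv:1309.1967.

Johansson, K. (1998). On fluctuations of eigenvalues of random Hermitian
matrices. \emph{Duke Math. J.} 91, 151--204.

Kume, A., Preston, S.P. and Wood, A.T.A. (2013). Saddlepoint approximations for
the normalizing constant of Fisher--Bingham distributions on products of spheres
and Stiefel manifolds. \emph{Biometrika} 100, 971--984.

Kume, A. and Wood, A.T.A. (2005). Saddlepoint approximations for the Bingham and
Fisher--Bingham normalising constants. \emph{Biometrika} 92, 465--476.

Lytova, A. and Pastur, L. (2009). Central limit theorem for linear eigenvalue
statistics of random matrices with independent entries. \emph{Ann. Probab.} 37,
1778--1840.

Mirsky, L. (1960). Symmetric gauge functions and unitarily invariant norms.
\emph{Quart. J. Math.} 11, 50--59.

Muirhead, R.J. (1982). \emph{Aspects of Multivariate Statistical Theory}. Wiley.

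Onatski, A. (2012). Detection of weak signals in high-dimensional complex-valued
data. arXiv:1207.7098.

Onatski, A., Moreira, M.J. and Hallin, M. (2013). Asymptotic power of sphericity
tests for high-dimensional data. \emph{Ann. Statist.} 41, 1204--1231.

Onatski, A., Moreira, M.J. and Hallin, M. (2014). Signal detection in high
dimension: the multispiked case. \emph{Ann. Statist.} 42, 225--254.
arXiv:1210.5663 (2012).

van der Vaart, A.W. (1998). \emph{Asymptotic Statistics}. Cambridge University
Press.

\endgroup
\end{document}
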